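\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\clc}{{\mathcal C}}
\newcommand{\clh}{{\mathcal H}}
\newcommand{\cll}{{\mathcal L}}
\newcommand{\cly}{{\mathcal Y}}
\newcommand{\veps}{\varepsilon}
\numberwithin{equation}{section}

\title[Large Deviations in Small Noise Filtering]{A Short Proof of a Large Deviation Principle in Small Noise Filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}
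\keywords{Nonlinear filtering, large deviation principle, Laplace asymptotics, exponentially good approximation, minimum energy estimate}
\subjclass[2020]{60F10, 60G35, 93E11}

\begin{document}

\begin{abstract}
Reddy, Budhiraja and Apte proved a large deviation principle for the Laplace functionals of a nonlinear filter whose signal and observation noises vanish at the same rate. We give a short proof of their theorem. The filter is compared with the one obtained by inserting a polygonal interpolation of the observations into Bayes' formula. The two differ by an exponential weight whose second moment is exactly one, and the Cauchy--Schwarz and Markov inequalities show that this weight is negligible on the large deviation scale. The theorem then follows by contraction. The argument needs neither stochastic control representations nor It\^o's formula, and it applies to every continuous observation function, with no smoothness or growth condition.
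\end{abstract}

\maketitle

\section{Introduction}
When the noises in a filtering problem are small, the filter is well described by a deterministic least squares problem. This description can fail for exceptional observation paths, and Reddy, Budhiraja and Apte \cite{RBA} measured the probability of such failures by a large deviation principle. The purpose of this work is to give a simpler proof of their result, which also requires less of the observation function. Earlier work, and the ideas that we borrow from it, are discussed later in this section.

The model is as follows. Fix $T \in (0,\infty)$ and $x_0 \in \RR^d$, and let $W$ and $B$ be independent standard Brownian motions of dimensions $k$ and $m$. For $\veps>0$, the signal $X^\veps$ and the observation $Y^\veps$ are given on $[0,T]$ by
\begin{align}
dX^\veps(t) &= b(X^\veps(t))\,dt + \veps\sigma(X^\veps(t))\,dW(t), \quad X^\veps(0)=x_0, \label{eq:signal}\\
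Y^\veps(t) &= \int_0^t h(X^\veps(s))\,ds + \veps B(t). \label{eq:obs}
\end{align}

\begin{assumption}\label{assu} The coefficients have the following properties.
\begin{enumerate}[(a)]
\item $b:\RR^d\to\RR^d$ is Lipschitz, and $\sigma:\RR^d\to\RR^{d\times k}$ is Lipschitz and bounded.
\item $h:\RR^d\to\RR^m$ is continuous.
\end{enumerate}
\end{assumption}
This is weaker than the assumption of \cite{RBA}, where $h$ must also be of class $C^2$ with bounded derivatives of orders one and two.

Let $\cly^\veps \doteq \sigma\{Y^\veps(t): 0\le t\le T\}$. For a bounded continuous function $\phi$ of the signal path, the quantity of interest is
\begin{equation}\label{eq:V}
V^\veps[\phi] \doteq -\veps^2\log \EE\left[e^{-\phi(X^\veps)/\veps^2}\,\middle|\, \cly^\veps\right].
\end{equation}
The main theorem of \cite{RBA}, restated below as Theorem \ref{thm:main}, is a large deviation principle for these real random variables as $\veps\to0$.

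\medskip
\noindent{\bf Notation.}
We write $\clc_p \doteq C([0,T]:\RR^p)$, with uniform norm $\|\cdot\|_*$, and $\cll^2_p \doteq L^2([0,T]:\RR^p)$, with norm $\|\cdot\|_2$ and inner product $\langle\cdot,\cdot\rangle$. The bounded continuous real functions on a Polish space $E$ form the space $C_b(E)$, with norm $\|\cdot\|_\infty$. A rate function is a map $I:E\to[0,\infty]$ such that $\{I\le a\}$ is compact for all $a<\infty$. Every large deviation principle (LDP) below has speed $\veps^{-2}$. Thus $\{Z^\veps\}$ satisfies an LDP with rate function $I$ if, for all Borel sets $C\subset E$,
\[
-\inf_{C^\circ} I \le \liminf_{\veps\to0}\veps^2\log\PP(Z^\veps\in C) \le \limsup_{\veps\to0}\veps^2\log\PP(Z^\veps\in C) \le -\inf_{\bar C} I .
\]
This is equivalent to the Laplace principle that serves as the definition in \cite{RBA}; see \cite[Theorems 1.5 and 1.8]{BD}.

\medskip
\noindent{\bf Relation with earlier work.}
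The least squares problem goes back to Mortensen \cite{Mortensen}. Hijab \cite{Hijab} showed that it governs the large deviations of the filter when the observation is frozen at a regular path. A PDE approach to this connection is due to James and Baras \cite{JB}, and has recently been carried over to reflected signals in \cite{CMMZ}. Heunis \cite{Heunis} found the limit of the filter along observation paths of the form $\int_0^\cdot h(\eta(s))ds+\veps w$. Pardoux and Zeitouni \cite{PZ} obtained a quenched LDP in a model where only the observation noise is small. In these works the observation path, or the noise that produces it, is held fixed. An LDP for \eqref{eq:V} must also account for exponentially unlikely behavior of the observation.

The only earlier proof of such an LDP that we know of is the one in \cite{RBA}. It uses the Bou\'e--Dupuis representation \cite{BoueDupuis} to reduce the theorem to a weak convergence statement for controlled filters. The stochastic integral in the likelihood is then integrated by parts, which requires two derivatives of $h$. The resulting terms are handled with estimates from \cite{Heunis}, exponential moment bounds for the signal, several truncations and a perturbed form of Varadhan's lemma. A separate argument shows that the rate function has compact sublevel sets. Here the only new estimate is the elementary inequality in Lemma \ref{lem:key}. The other inputs are textbook results, and no result of \cite{RBA} or \cite{Heunis} is assumed.

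Several of the ideas we use are well known. Proving an LDP by discretizing time and passing to the limit in the contraction principle is a standard method; see \cite[Sections 4.2.2 and 5.6]{DZ} and, for dyadic polygonal approximations, \cite{LQZ}. Evaluating a filter at a regular approximation of the data belongs to the robust filtering theory begun by Clark \cite{Clark}, although we need none of its continuity results. We turn averages under the filter into averages over the true signal by the tower property, a device known in Bayesian inference as the Nishimori identity (see e.g.\ \cite{Barbier}). Finally, the removal of the quadratic term in \eqref{eq:A} and the restriction of infima to a compact set in Section \ref{sec:pfdet} follow \cite[Section 6.2]{RBA}.

\medskip
\noindent{\bf Proof idea.}
Replace $Y^\veps$ in Bayes' formula by its polygonal interpolation on $2^n$ intervals. The result depends on finitely many increments of $Y^\veps$, and Varadhan's lemma gives its asymptotics. This approximate filter is the true filter reweighted by $e^{-R/\veps^2}$, where $R$ is the error made in the stochastic integral. Since the reweighting is relative to the true filter, it is enough to understand $R$ at the true signal. Given the signal, $R$ is Gaussian with mean $q^2$ and variance $\veps^2q^2$, where $q$ is the $L^2$ error in approximating $h(X^\veps)$ by a step function. Consequently $\EE e^{-2R/\veps^2}=1$, whatever the size of $h$. Moreover, for large $n$, the variables $q$ and $R$ are small outside an event whose probability decays at an arbitrarily high exponential rate. These two facts allow the weight to be discarded.

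\medskip
\noindent{\bf Organization.}
Section \ref{sec:setting} introduces the rate function and states the theorem. Section \ref{sec:approx} reduces the theorem to two approximation properties. The key inequality is stated in Section \ref{sec:key} and proved in Section \ref{sec:pfkey}. The two properties are verified in Section \ref{sec:pfmain}.

\section{Setting and Main Result}\label{sec:setting}
Let $\mu^\veps$ be the law of $X^\veps$ on $\clc_d$. Define $g:\clc_d\to\cll^2_m$ by $g(\eta)\doteq h\circ\eta$. This map is continuous, since $h$ is uniformly continuous on bounded sets. For $\varphi\in\cll^2_k$, let $\xi^\varphi\in\clc_d$ solve
\[
\xi^\varphi(t) = x_0+\int_0^t \big[b(\xi^\varphi(s))+\sigma(\xi^\varphi(s))\varphi(s)\big]\,ds, \quad 0\le t\le T .
\]

The pair $(X^\veps,\veps B)$ is a small noise diffusion with Lipschitz drift and bounded Lipschitz diffusion coefficient. By the Freidlin--Wentzell theorem (see \cite[Theorem 10.6]{BD}) it satisfies an LDP, whose rate at a given pair of paths is the infimum of $\frac12\|\varphi\|_2^2+\frac12\|\psi\|_2^2$ over its representations as $(\xi^\varphi,\int_0^\cdot\psi\,ds)$. Here and below $(\varphi,\psi)$ ranges over $\cll^2_k\times\cll^2_m$. Both $X^\veps$ and $Y^\veps$ are continuous functions of this pair. By the contraction principle, they satisfy LDPs on $\clc_d$ and $\clc_m$ with the respective rate functions
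\begin{align*}
J(\eta) &\doteq \inf\Big\{\tfrac12\|\varphi\|_2^2 : \eta=\xi^\varphi\Big\},\\
J_Y(y) &\doteq \inf\Big\{\tfrac12\|\varphi\|_2^2+\tfrac12\|\psi\|_2^2 : y=\int_0^\cdot (g(\xi^\varphi)+\psi)\,ds\Big\}.
\end{align*}
The noiseless path $\xi^0$ has $J(\xi^0)=0$. If $J_Y(y)<\infty$, then $y$ is absolutely continuous and $\dot y\in\cll^2_m$.

Given $\phi\in C_b(\clc_d)$, define for $f\in\cll^2_m$
\begin{equation}\label{eq:F}
F(f) \doteq \inf_{\eta\in\clc_d}\Big[\tfrac12\|g(\eta)-f\|_2^2+\phi(\eta)+J(\eta)\Big] - \inf_{\eta\in\clc_d}\Big[\tfrac12\|g(\eta)-f\|_2^2+J(\eta)\Big].
\end{equation}
The rate function of \cite{RBA} is
\begin{equation}\label{eq:rate}
I^\phi(z) \doteq \inf\Big\{\tfrac12\|\varphi\|_2^2+\tfrac12\|\psi\|_2^2 : F(g(\xi^\varphi)+\psi)=z\Big\}, \quad z\in\RR,
\end{equation}
where $\inf\emptyset=\infty$. The following result contains \cite[Theorem 2.1]{RBA}.

\begin{theorem}\label{thm:main}
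Let Assumption \ref{assu} hold and let $\phi\in C_b(\clc_d)$. Then $I^\phi$ has compact sublevel sets, and $\{V^\veps[\phi]\}$ satisfies an LDP on $\RR$, at speed $\veps^{-2}$, with rate function $I^\phi$.
\end{theorem}

From now on $\phi$ is fixed, and we write $V^\veps$ for $V^\veps[\phi]$.

\section{An Approximation Principle}\label{sec:approx}
We will use the following standard form of the contraction principle.

\begin{proposition}[{\cite[Theorem 4.2.23]{DZ}}]\label{prop:DZ}
Let $\{Z^\veps\}$ satisfy an LDP on a Polish space $E$ with rate function $I$. Let $G_n:E\to\RR$ be continuous maps that converge to a map $G:\{I<\infty\}\to\RR$, uniformly on $\{I\le a\}$ for each $a<\infty$. Let $U^\veps$ be real random variables such that, for all $\delta>0$,
\[
\lim_{n\to\infty}\limsup_{\veps\to0}\veps^2\log\PP\big(|U^\veps-G_n(Z^\veps)|>\delta\big)=-\infty .
\]
Then $z\mapsto\inf\{I(x): I(x)<\infty,\ G(x)=z\}$ has compact sublevel sets, and $\{U^\veps\}$ satisfies an LDP with this rate function.
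\end{proposition}

Divide $[0,T]$ into $2^n$ intervals of equal length. Let $\clh_n\subset\cll^2_m$ be the finite dimensional space of functions that are constant on each interval, and let $P_n$ be the orthogonal projection onto $\clh_n$. For $y\in\clc_m$, let $D_ny\in\clh_n$ be the derivative of the polygonal interpolation of $y$. That is, $D_ny=(y(t')-y(t))/(t'-t)$ on each interval $[t,t')$ of the partition. The map $D_n:\clc_m\to\clh_n$ is linear and bounded, and
\begin{equation}\label{eq:DP}
D_n\Big(\int_0^\cdot f\,ds\Big)=P_nf, \quad f\in\cll^2_m .
\end{equation}

We apply Proposition \ref{prop:DZ} with $Z^\veps=Y^\veps$, $U^\veps=V^\veps$, $G_n=F\circ D_n$ and $G(y)=F(\dot y)$. By the definition of $J_Y$,
\[
\inf\{J_Y(y): J_Y(y)<\infty,\ F(\dot y)=z\}=I^\phi(z).
\]
Theorem \ref{thm:main} is therefore a consequence of the following two properties, required for all $a,\delta\in(0,\infty)$:
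\begin{gather}
\text{each } F\circ D_n \text{ is continuous, and } \lim_{n\to\infty}\ \sup_{J_Y(y)\le a}|F(D_ny)-F(\dot y)|=0, \label{eq:det}\\
\lim_{n\to\infty}\limsup_{\veps\to0}\veps^2\log\PP\big(|V^\veps-F(D_nY^\veps)|>\delta\big)=-\infty. \label{eq:exp}
\end{gather}

\section{A Key Lemma}\label{sec:key}
For $\eta\in\clc_d$ and $f\in\cll^2_m$, put
\begin{equation}\label{eq:A}
A(\eta,f)\doteq \tfrac12\|g(\eta)\|_2^2-\langle g(\eta),f\rangle = \tfrac12\|g(\eta)-f\|_2^2-\tfrac12\|f\|_2^2 .
\end{equation}
This function is affine in $f$. For fixed $f$, it is continuous and bounded below in $\eta$. Hence, for $\theta\in\{\phi,0\}$, the quantities
\[
S^\veps_\theta(f)\doteq-\veps^2\log\int e^{-[\theta(\eta)+A(\eta,f)]/\veps^2}\mu^\veps(d\eta), \qquad
S_\theta(f)\doteq\inf_{\eta\in\clc_d}\big[\theta(\eta)+A(\eta,f)+J(\eta)\big]
\]
are finite. Note that $F=S_\phi-S_0$, and define $F^\veps\doteq S^\veps_\phi-S^\veps_0$. Then $F^\veps(D_nY^\veps)$ is the value that Bayes' formula gives for $V^\veps$ when the observation is replaced by its polygonal interpolation.

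The effect of this replacement will be bounded in terms of
\[
q_n(\eta)\doteq\|g(\eta)-P_ng(\eta)\|_2 .
\]
The spaces $\clh_n$ increase and have dense union, so the continuous functions $q_n$ decrease pointwise to $0$. By Dini's theorem,
\begin{equation}\label{eq:dini}
\lim_{n\to\infty}\ \sup_{J(\eta)\le a}q_n(\eta)=0 \quad\text{for all } a\in(0,\infty).
\end{equation}

\begin{lemma}\label{lem:key}
Let $c\doteq\sup\phi-\inf\phi$. For all $n\in\NN$ and $\veps,\delta,r>0$ with $r^2\le\delta/2$,
\[
\PP\big(|V^\veps-F^\veps(D_nY^\veps)|>2\delta+\veps^2\log3\big)
\le 4e^{c/\veps^2}\Big(\mu^\veps(q_n\ge r)+2e^{-\delta^2/(8r^2\veps^2)}\Big)^{1/2}.
\]
\end{lemma}

The lemma is proved in the next section. We use it through the following consequence.

\begin{corollary}\label{cor:key}
For every $\delta>0$,
\[
\lim_{n\to\infty}\limsup_{\veps\to0}\veps^2\log\PP\big(|V^\veps-F^\veps(D_nY^\veps)|>3\delta\big)=-\infty .
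\]
\end{corollary}
\begin{proof}
Given $a\in(0,\infty)$, choose $r>0$ with $r^2\le\delta/2$ and $\delta^2/(8r^2)\ge a$. By \eqref{eq:dini}, for all large $n$ the closed set $\{q_n\ge r\}$ is disjoint from $\{J\le a\}$, and so $\limsup_{\veps\to0}\veps^2\log\mu^\veps(q_n\ge r)\le-a$. For these $n$, Lemma \ref{lem:key} bounds the inner limit in the statement by $c-a/2$. Since $a$ is arbitrary, the result follows.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:pfkey}
Since $\veps$ is fixed, we write $X,Y,\cly,\mu$ for $X^\veps,Y^\veps,\cly^\veps,\mu^\veps$. Adding a constant to $\phi$ adds the same constant to $V^\veps$ and to $F^\veps$, so we may assume that $0\le\phi\le c$.

\subsection{The approximate filter as a reweighted filter}
We first recall Bayes' formula, with an explicit jointly measurable version of the stochastic integral. For $(\eta,y)\in\clc_d\times\clc_m$, let
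\[
\ell(\eta,y)\doteq\lim_{j\to\infty}\langle g(\eta),D_jy\rangle
\]
if the limit exists in $\RR$, and let $\ell(\eta,y)\doteq0$ otherwise. For fixed $\eta$, the sequence $\langle g(\eta),D_jB\rangle=\int_0^TP_jg(\eta)\cdot dB$ has independent centered increments and converges in mean square to $\int_0^Tg(\eta)\cdot dB$. It therefore also converges almost surely. By the Cameron--Martin theorem, the law of $\int_0^\cdot g(\eta)\,ds+\veps B$ has density
\[
L(\eta,y)\doteq\exp\Big\{\veps^{-2}\big[\ell(\eta,y)-\tfrac12\|g(\eta)\|_2^2\big]\Big\}
\]
with respect to the law of $\veps B$. As $X$ and $B$ are independent, $L$ is the density of $(X,Y)$ with respect to the product of $\mu$ and the law of $\veps B$. This gives the Kallianpur--Striebel formula \cite{KS}: for Borel $\Psi\ge0$, almost surely,
\begin{equation}\label{eq:KS}
\EE[\Psi(X,Y)\mid\cly]=\frac{\int\Psi(\eta,Y)L(\eta,Y)\,\mu(d\eta)}{\int L(\eta,Y)\,\mu(d\eta)},
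\end{equation}
with a denominator in $(0,\infty)$.

Now define
\[
\rho(\eta,y)\doteq\ell(\eta,y)-\langle g(\eta),D_ny\rangle, \qquad R\doteq\rho(X,Y).
\]
Then $e^{-\rho(\eta,y)/\veps^2}L(\eta,y)=e^{-A(\eta,D_ny)/\veps^2}$ for all $(\eta,y)$. Apply \eqref{eq:KS} with $\Psi=e^{-(\phi+\rho)/\veps^2}$ and with $\Psi=e^{-\rho/\veps^2}$, and divide. We obtain
\begin{equation}\label{eq:tilt}
e^{-F^\veps(D_nY)/\veps^2}=\frac{\EE[e^{-\phi(X)/\veps^2}e^{-R/\veps^2}\mid\cly]}{\EE[e^{-R/\veps^2}\mid\cly]} \quad\text{a.s.}
\end{equation}

\subsection{The law of the weight}
By \eqref{eq:DP}, $D_jY=P_jg(X)+\veps D_jB$ for every $j$. Thus, conditionally on $X=\eta$, almost surely
\[
R=q_n(\eta)^2+\veps\int_0^T\big(g(\eta)-P_ng(\eta)\big)\cdot dB .
\]
This is a Gaussian variable with mean $q^2$ and variance $\veps^2q^2$, where $q=q_n(\eta)$. The conditional expectation of $e^{-2R/\veps^2}$ is therefore $\exp\{-2q^2/\veps^2+2q^2/\veps^2\}$, and hence
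\begin{equation}\label{eq:one}
\EE\, e^{-2R/\veps^2}=1 .
\end{equation}
If $q<r$, then $q^2\le\delta/2$, so $|R|>\delta$ implies $|R-q^2|>\delta/2$. The Gaussian tail bound gives
\begin{equation}\label{eq:tail}
\PP(|R|>\delta)\le\mu(q_n\ge r)+2e^{-\delta^2/(8r^2\veps^2)} .
\end{equation}

\subsection{Removing the weight}
Let
\[
\Delta\doteq\EE\big[(1+e^{-R/\veps^2})1_{\{|R|>\delta\}}\mid\cly\big].
\]
By \eqref{eq:one} and the Cauchy--Schwarz inequality, $\EE\Delta\le2\,\PP(|R|>\delta)^{1/2}$. Markov's inequality then yields
\begin{equation}\label{eq:markov}
\PP\big(\Delta>\tfrac12e^{-c/\veps^2}\big)\le4e^{c/\veps^2}\,\PP(|R|>\delta)^{1/2}.
\end{equation}

Let $\Theta$ be either $e^{-\phi(X)/\veps^2}$ or $1$, so that $e^{-c/\veps^2}\le\Theta\le1$. Splitting according to whether $|R|\le\delta$, we get
\[
e^{-\delta/\veps^2}\big(\EE[\Theta\mid\cly]-\Delta\big)\le\EE[\Theta e^{-R/\veps^2}\mid\cly]\le e^{\delta/\veps^2}\big(\EE[\Theta\mid\cly]+\Delta\big).
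\]
Outside the event in \eqref{eq:markov} we have $\Delta\le\frac12\EE[\Theta\mid\cly]$, and therefore
\[
\tfrac12e^{-\delta/\veps^2}\le\frac{\EE[\Theta e^{-R/\veps^2}\mid\cly]}{\EE[\Theta\mid\cly]}\le\tfrac32e^{\delta/\veps^2}.
\]
By \eqref{eq:V} and \eqref{eq:tilt}, the middle term for $\Theta=e^{-\phi(X)/\veps^2}$, divided by the middle term for $\Theta=1$, equals $e^{[V^\veps-F^\veps(D_nY)]/\veps^2}$. So, almost surely outside the event in \eqref{eq:markov},
\[
|V^\veps-F^\veps(D_nY)|\le2\delta+\veps^2\log3 .
\]
Together with \eqref{eq:tail} and \eqref{eq:markov}, this proves the lemma. \hfill\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}
It remains to verify \eqref{eq:det} and \eqref{eq:exp}. Throughout, $\theta\in\{\phi,0\}$. Since $A$ is affine in $f$, the function $S_\theta$ is concave, and so is $S^\veps_\theta$, by H\"older's inequality. We use two facts about finite concave functions on a finite dimensional vector space: they are continuous, and a sequence of them that converges pointwise to a finite limit converges uniformly on bounded sets \cite[Theorems 10.1 and 10.8]{Rockafellar}.

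\subsection{Proof of \eqref{eq:det}}\label{sec:pfdet}
By the first fact, $F=S_\phi-S_0$ is continuous on $\clh_n$. Hence $F\circ D_n$ is continuous.

If $J_Y(y)\le a$, then $\dot y=g(\xi)+\psi$ for some $\xi,\psi$ with $J(\xi)\le a+1$ and $\frac12\|\psi\|_2^2\le a+1$. Since $g$ is bounded on the compact set $\{J\le a+1\}$, there is $M<\infty$ such that $\|P_n\dot y\|_2\le\|\dot y\|_2\le M$ for all such $y$ and all $n$. Put
\[
a'\doteq2\|\phi\|_\infty+\tfrac12\big(\|g(\xi^0)\|_2+M\big)^2 .
\]
If $\|f\|_2\le M$ and $J(\eta)>a'$, the second expression in \eqref{eq:A} gives
\[
\theta(\eta)+A(\eta,f)+J(\eta)>-\|\phi\|_\infty-\tfrac12\|f\|_2^2+a'\ge\theta(\xi^0)+A(\xi^0,f)+J(\xi^0).
\]
So the infima defining $S_\theta(\dot y)$ and $S_\theta(P_n\dot y)$ may both be restricted to $\{J\le a'\}$. Moreover, $D_ny=P_n\dot y$ and
\[
|A(\eta,P_n\dot y)-A(\eta,\dot y)|=|\langle g(\eta)-P_ng(\eta),\dot y\rangle|\le Mq_n(\eta).
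\]
It follows that
\[
\sup_{J_Y(y)\le a}|F(D_ny)-F(\dot y)|\le2M\sup_{J(\eta)\le a'}q_n(\eta),
\]
and the right side tends to $0$ by \eqref{eq:dini}. \hfill\qed

\subsection{Proof of \eqref{eq:exp}}
Varadhan's lemma \cite[Theorem 4.3.1]{DZ} states, in particular, that
\[
\lim_{\veps\to0}-\veps^2\log\int e^{-u/\veps^2}d\mu^\veps=\inf_{\clc_d}\,(u+J)
\]
for every continuous $u:\clc_d\to\RR$ that is bounded below. Taking $u=\theta+A(\cdot,f)$, we get $S^\veps_\theta(f)\to S_\theta(f)$ for each $f$. By the second fact on concave functions, applied along any sequence $\veps_j\to0$, we conclude that $F^\veps\to F$ uniformly on bounded subsets of $\clh_n$.

Fix $n$, $\delta>0$ and $N<\infty$. For all small $\veps$ we then have $|F^\veps(D_ny)-F(D_ny)|\le\delta$ whenever $\|y\|_*\le N$. The large deviation upper bound for $Y^\veps$ gives
\[
\limsup_{\veps\to0}\veps^2\log\PP\big(|F^\veps(D_nY^\veps)-F(D_nY^\veps)|>\delta\big)\le-\inf_{\|y\|_*\ge N}J_Y(y).
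\]
The sublevel sets of $J_Y$ are bounded, so the right side tends to $-\infty$ as $N\to\infty$. Thus the left side equals $-\infty$ for every $n$. Combining this with Corollary \ref{cor:key} and the triangle inequality, we obtain \eqref{eq:exp} with $4\delta$ in place of $\delta$. As $\delta>0$ is arbitrary, this proves \eqref{eq:exp}, and with it Theorem \ref{thm:main}. \hfill\qed

\begin{remark}
The law of large numbers in \cite[Corollary 4.2]{RBA} also follows. Indeed, $Y^\veps\to\int_0^\cdot g(\xi^0)\,ds$ in probability, so \eqref{eq:det} and \eqref{eq:exp} imply that $V^\veps\to F(g(\xi^0))$ in probability. At $f=g(\xi^0)$ the second infimum in \eqref{eq:F} vanishes, and the limit is
\[
\inf_{\eta\in\clc_d}\Big[\tfrac12\|g(\eta)-g(\xi^0)\|_2^2+\phi(\eta)+J(\eta)\Big].
\]
\end{remark}

\end{document}
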